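\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\mb}{\mathbf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Generalized Silver Codes from Alamouti Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A space-time block code (STBC) for $n_t$ transmit and $n_r$ receive antennas has full rate if it carries $n_{min}=\min(n_t,n_r)$ complex symbols in each channel use. For $n_t=2^a$, Srinath and Rajan obtained full-rate STBCs, the generalized Silver codes, that have ML-decoding complexity $O(M^{n_t(n_{min}-3/4)-1/2})$ for square $M$-QAM and are information lossless when $n_r\geq n_t$. Their proof goes through the products of $2a$ anticommuting matrices. We give a short proof based on the $2\times2$ Alamouti identity and a cyclic shift. It works for every even $n_t$, keeps the layer structure, the coding gain of each layer and the sparse $\mb R$-matrix, and gives full diversity for all square QAM constellations at once. We also prove precise forms of two claims for $n_r<n_t$ that were supported by design criteria and plots. The codes allow strictly more mutual information than the punctured Perfect codes at every SNR, and they minimize the total self-interference among square full-rate codes with orthonormal weight matrices.
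\end{abstract}

\section{Introduction and Background}

The Alamouti code \cite{Ala} can be decoded one real symbol at a time, but it has full rate only for one receive antenna. The Perfect codes \cite{ORBV}, \cite{ESK} have full rate and full diversity, at a high maximum-likelihood (ML) decoding cost. For two transmit antennas, the Silver code \cite{TK}, \cite{PGA} lowers this cost by superposing two Alamouti codes. Srinath and Rajan \cite{SR} extended the idea to $2^a$ antennas by superposing rate-1, 4-group decodable layers.

The proof in \cite{SR} starts from a six-condition criterion for multi-group decodability taken from \cite{RR}. It then needs four lemmas on products of anticommuting matrices (independence, squares, commutation and traces), a diagonalization to find the coding gain, and a coset argument to produce further layers. Full diversity is imported from \cite{NR1}. Natarajan and Rajan \cite{NR2} reach the same exponent for $2^a$ antennas, with cubic shaping and full diversity. They translate orthogonality of Pauli tensor products into a condition over $\mathbb F_4$, and choose rotation angles one at a time for a given constellation. Their codes in \cite{NR1} cover more antenna numbers, often at lower complexity, but give up information losslessness. The block structure of the $\mb R$-matrix for a sum of two Clifford-based layers is proved in \cite{JR}.

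We use no Clifford generators or Pauli group. The layer is written in block-diagonal form from the start, so that one identity gives its decodability, its determinant and its Gram matrix. The ingredients are known. The layer is the precoded coordinate interleaved design of \cite{RR}, which extends \cite{KR}. Placing layers on cyclic diagonals and separating them by powers of a transcendental number is the method of El Gamal and Damen \cite{ED}. The closest earlier construction is the EAST code \cite{EAST}, which embeds Alamouti blocks in a Perfect-type code. Like the quaternionic codes of \cite{VHO}, it stops at rate $n_t/2$. To go beyond that rate we put two Alamouti matrices in one block, as the Silver code does. Conditional decoding and the final rounding step come from \cite{BHV}, \cite{SR2}.

This paper contributes the following.
\begin{enumerate}
\item We combine these ingredients into a short, self-contained proof of the main result of \cite{SR}, valid for every even $n_t$ (Theorem \ref{main}).
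\item We prove the mutual information comparison of \cite{SR} at every SNR, and an exact form of its claim of least self-interference (Theorems \ref{mi} and \ref{si}). Neither is needed for Theorem \ref{main}.
\end{enumerate}

Section \ref{model} fixes the model and states Theorem \ref{main}, which is proved in Sections \ref{layer} and \ref{ext}. Section \ref{comp} contains the two comparisons, and Section \ref{disc} concludes.

\emph{Notations:} We write $j=\sqrt{-1}$, $n=n_t=2m$ and $r=n_{min}$. Spaces of complex matrices are regarded as real Euclidean spaces, with inner product $\langle\mb A,\mb B\rangle=\mathrm{Re}\tr(\mb A^H\mb B)$ and Frobenius norm $\|\cdot\|$. The Kronecker product is $\otimes$. The $t$-th \emph{column pair} of a matrix consists of its columns $2t-1$ and $2t$.

\section{System Model}\label{model}

The receiver observes
\[
\mb Y=\sqrt{SNR/n}\;\mb H\mb S+\mb N
\]
and knows $\mb H$. The matrices $\mb H,\mb N\in\mathbb C^{n_r\times n}$ have independent standard complex Gaussian entries. A codeword is $\mb S=\sum_{i=1}^K s_i\mb A_i$, with real symbols $s_i$ and $\mathbb R$-linearly independent \emph{weight matrices} $\mb A_i\in\mathbb C^{n\times n}$. The rate is $K/2n$, so full rate means $K=2nr$. For square $M$-QAM, each $s_i$ ranges over $\sqrt M$ equally spaced values. Before transmission, the code is scaled so that $\mathbb E\|\mb S\|^2=n^2$ when the symbols have variance $1/2$. Let $\mb H_{eq}$ be the real matrix of the map $(s_i)\mapsto\mb H\mb S$.

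\begin{definition}(\emph{Multi-group decodability})
Put $\mb S_{ik}=\mb A_i\mb A_k^H+\mb A_k\mb A_i^H$. A code is $g$-group decodable if its symbols fall into $g$ groups with $\mb S_{ik}=\mb O$ whenever $s_i$ and $s_k$ are in different groups. Its self-interference is \emph{traceless} if $\tr\mb S_{ik}=2\langle\mb A_i,\mb A_k\rangle$ vanishes for all $i\neq k$.
\end{definition}

\begin{definition}(\emph{Complexity and the $\mb R$-matrix})
The ML-decoding complexity is the worst-case number of metric evaluations and roundings used to minimize $\|\mb Y-\sqrt{SNR/n}\,\mb H\mb S\|^2$. The $\mb R$-matrix is the triangular factor given by Gram--Schmidt on $\mb H\mb A_1,\dots,\mb H\mb A_K$, where a vector dependent on its predecessors contributes a zero row.
\end{definition}

\begin{definition}(\emph{Information losslessness})
The mutual information allowed by the code and the ergodic capacity are, respectively,
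\[
\mathcal I=\frac1{2n}\mathbb E\log\det\Big(\mb I+\frac{SNR}{n}\mb H_{eq}\mb H_{eq}^T\Big),\qquad
\mathcal C_{n\times n_r}=\mathbb E\log\det\Big(\mb I+\frac{SNR}{n}\mb H\mb H^H\Big).
\]
The code is information lossless if they are equal.
\end{definition}

\begin{definition}(\emph{Diversity})
The \emph{minimum determinant} of a code is the infimum of $\det(\mb S\mb S^H)$, before scaling, over nonzero integer symbol vectors. A real orthogonal $m\times m$ matrix $\mb V$ has \emph{product distance}
\[
d(\mb V)=\inf_{\mb z\in\mathbb Z^m\setminus\{\mb 0\}}\ \prod_{t=1}^m|(\mb V\mb z)_t|,
\]
and is a \emph{full-diversity rotation} if none of these products is zero.
\end{definition}

Almost every orthogonal matrix is a full-diversity rotation, since its rows need only avoid countably many hyperplanes. Algebraic rotations with large product distance are given in \cite{BOV}. As in \cite{SR}, the rotation is an input to the construction.

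\begin{theorem}\label{main}
Let $n=2m$ and let $\mb V$ be a real orthogonal $m\times m$ matrix. There are a rate-1 code $\mb L$ and unitary matrices $\mb U_0,\dots,\mb U_{n-1}$ such that, for every $n_r$ and $r=\min(n,n_r)$, the code
\begin{equation}\label{code}
\mb S=\sum_{\ell=0}^{r-1}\mb U_\ell\,\mb L(\mb s^{(\ell)}),\qquad \mb s^{(\ell)}\in\mathbb R^{2n},
\end{equation}
has the following properties.
\begin{enumerate}
\item Each layer $\mb U_\ell\mb L$ is 4-group decodable and has minimum determinant $d(\mb V)^4$.
\item The ML-decoding complexity for square $M$-QAM is $O(M^{n(r-3/4)-1/2})$. For every $\mb H$, the $\mb R$-matrix has diagonal blocks $\mb I_4\otimes\mb T_\ell$, $0\leq\ell<r$, with $\mb T_\ell$ upper triangular of size $m$.
\item The $2nr$ weight matrices are orthogonal and of equal norm. The code has full rate and traceless self-interference, and is information lossless for $n_r\geq n$.
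\item If $\mb V$ is a full-diversity rotation, then $\mb S$ is invertible for every nonzero integer symbol vector. Thus the code has full diversity for every square QAM.
\end{enumerate}
\end{theorem}

For $n=2^a$, parts 1--3 are the results of Sections IV and V of \cite{SR}. Part 4 replaces the statement made there that, for a given constellation, some rescaling of the individual weight matrices gives full diversity. Here one code has all four properties.

\section{Construction of a Rate-1, 4-group decodable layer}\label{layer}

Define $\mb Q_0,\dots,\mb Q_3$ by
\[
\mb X=\sum_{p=0}^3x_p\mb Q_p=\begin{bmatrix}x_0+jx_1&x_2+jx_3\\-x_2+jx_3&x_0-jx_1\end{bmatrix}.
\]
When the $x_p$ are real, we call $\mb X$ an \emph{Alamouti matrix} and put $|\mb X|^2=\sum_px_p^2$. These matrices are Hamilton's quaternions. They are closed under products and Hermitian transposition, have real trace, and satisfy $\mb X\mb X^H=|\mb X|^2\mb I_2$.

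Split $\mb s\in\mathbb R^{2n}$ into consecutive groups $\mb s_0,\dots,\mb s_3\in\mathbb R^m$, and set
\[
\mb L(\mb s)=\sum_{p=0}^3\diag(\mb V\mb s_p)\otimes\mb Q_p .
\]
This matrix is block diagonal, and its $t$-th block is the Alamouti matrix with coordinates $x_p=(\mb V\mb s_p)_t$. As $\mb s$ varies, it runs through the algebra $\mathcal L$ of all block-diagonal matrices with Alamouti blocks. Applying the Alamouti identity to each block gives
\begin{equation}\label{key}
\mb L(\mb s)\mb L(\mb s)^H=\sum_{p=0}^3\diag(\mb V\mb s_p)^2\otimes\mb I_2 .
\end{equation}

\emph{Proof of part 1:} For $i\neq k$, the coefficient of $s_is_k$ on the left of \eqref{key} is $\mb S_{ik}$. No monomial on the right mixes two groups, so $\mb L$ is 4-group decodable. Taking determinants,
\[
\det(\mb L\mb L^H)=\prod_{t=1}^m\Big(\sum_{p=0}^3(\mb V\mb s_p)_t^2\Big)^2 .
\]
Setting all groups but one to zero cannot increase this, so the minimum determinant is $d(\mb V)^4$. Left multiplication by a unitary matrix preserves both properties. \hfill$\blacksquare$

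\emph{Note:} For $n=2^a$, let $\mb W$ be a normalized Hadamard matrix of size $m$. Writing $\mb V=\mb W(\mb W^T\mb V)$ presents $\sqrt m\,\mb L$ as a design with unitary weight matrices whose symbols are rotated by $\mb W^T\mb V$. This is the form of encoding used in \cite{SR}.

\section{Extension to any number of receive antennas}\label{ext}

Let $\mb P$ be the $m\times m$ cyclic shift matrix. Take a complex number $\gamma$ and an Alamouti matrix $\mb Z$ with $|\gamma|=|\mb Z|=1$, and use in \eqref{code} the unitary matrices
\begin{equation}\label{U}
\mb U_k=\gamma^k\mb P^k\otimes\mb I_2,\qquad \mb U_{m+k}=\gamma^k\mb P^k\otimes j\mb Z,\qquad 0\leq k<m .
\end{equation}
Parts 1--3 hold for all such $\gamma$ and $\mb Z$. Only part 4 restricts them.

\subsection{The case $n_t=4$}

If $\mb X_{\ell t}$ denotes the $t$-th block of $\mb L(\mb s^{(\ell)})$, the four-layer codeword is
\[
\mb S=\begin{bmatrix}\mb X_{01}+j\mb Z\mb X_{21}&\gamma(\mb X_{12}+j\mb Z\mb X_{32})\\ \gamma(\mb X_{11}+j\mb Z\mb X_{31})&\mb X_{02}+j\mb Z\mb X_{22}\end{bmatrix}.
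\]
For $n_r<4$, the terms with $\ell\geq n_r$ are dropped.

\subsection{ML-decoding complexity and the $\mb R$-matrix}

\emph{Proof of part 2:} For any matrix $\mb B$ with column pairs $\mb B_1,\dots,\mb B_m$, identity \eqref{key} gives
\begin{equation}\label{gram}
\|\mb B\mb L(\mb s)\|^2=\sum_{p=0}^3\mb s_p^T\mb\Gamma\mb s_p,\qquad \mb\Gamma=\mb V^T\diag(\|\mb B_1\|^2,\dots,\|\mb B_m\|^2)\mb V .
\end{equation}
Fix the layers $1,\dots,r-1$, which can be done in $M^{n(r-1)}$ ways. By \eqref{gram}, the metric becomes a sum of four convex quadratics, one in each group of layer 0. In each group, enumerate $m-1$ symbols and find the best value of the last by rounding to the nearest constellation point. The total count is
\[
M^{n(r-1)}\cdot4M^{(m-1)/2}=4M^{n(r-3/4)-1/2}.
\]

The $\ell$-th diagonal block of $\mb R$ comes from Gram--Schmidt on layer $\ell$ after projection onto $\mathcal W^\perp$, where $\mathcal W=\sum_{k<\ell}\mb H\mb U_k\mathcal L$. Right multiplication by any $\mb L\in\mathcal L$ preserves $\mathcal W$. It also preserves $\mathcal W^\perp$, because its adjoint is right multiplication by $\mb L^H\in\mathcal L$. Hence, if $\mb H\mb U_\ell$ projects to $\mb B$, then $\mb H\mb U_\ell\mb L(\mb s)$ projects to $\mb B\mb L(\mb s)$. By \eqref{gram}, the projected layer has Gram matrix $\mb I_4\otimes\mb\Gamma$, so its triangular factor has the form $\mb I_4\otimes\mb T_\ell$. \hfill$\blacksquare$

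\subsection{Orthogonality and information losslessness}

\emph{Proof of part 3:} Let $\mb v_1,\dots,\mb v_m$ be the columns of $\mb V$. The weight matrices of all $n$ layers are
\[
\gamma^k\mb P^k\diag(\mb v_i)\otimes\mb E,\qquad \mb E\in\{\mb Q_p,\ j\mb Z\mb Q_p:0\leq p\leq3\}.
\]
The first factors are orthonormal for $\tr(\mb A^H\mb B)$, since distinct shifts have disjoint supports and the $\mb v_i$ are orthonormal. The eight second factors have squared norm 2 and are orthogonal for $\langle\cdot,\cdot\rangle$, since $\tr(\mb Q_p^H\mb Q_q)=2\delta_{pq}$ and $\tr(\mb Q_p^H\mb Z\mb Q_q)$ is real. The trace is multiplicative on Kronecker products, so the weight matrices are orthogonal with squared norm 2. Full rate and tracelessness follow, and the scaling factor for transmission is $\sqrt{m/r}$.

If $r=n$, the scaled weight matrices are an orthonormal basis of $\mathbb C^{n\times n}$. Then $\mb H_{eq}\mb H_{eq}^T$ represents left multiplication by $\mb H\mb H^H$ on $\mathbb C^{n_r\times n}$. Left multiplication by a matrix $\mb A$ on this space has real determinant $|\det\mb A|^{2n}$, so $\mathcal I=\mathcal C_{n\times n_r}$. \hfill$\blacksquare$

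\subsection{Full diversity}

\emph{Proof of part 4:} It suffices to treat $r=n$. Let $\mathcal X$ be the countable set of diagonal blocks of the matrices $\mb L(\mb s)$ with $\mb s$ integral and nonzero. By the hypothesis on $\mb V$, we have $\mb O\notin\mathcal X$. Choose $\mb Z$ on the unit sphere and outside the countably many hyperplanes
\[
\langle\mb X\mb X'^H,\mb Z\rangle=0,\qquad \mb X,\mb X'\in\mathcal X .
\]
The formula $\det\sum_px_p\mb Q_p=\sum_px_p^2$ holds for complex $x_p$ too, and gives
\[
\det(\mb X+j\mb Z\mb X')=|\mb X|^2-|\mb X'|^2+j\langle\mb X\mb X'^H,\mb Z\rangle .
\]
This is nonzero for $\mb X,\mb X'\in\mathcal X\cup\{\mb O\}$ unless both vanish. For a nonzero integer symbol vector, write
\[
\mb S=\sum_{k=0}^{m-1}\gamma^k\mb C_k,\qquad
\mb C_k=(\mb P^k\otimes\mb I_2)\big[\mb L(\mb s^{(k)})+(\mb I_m\otimes j\mb Z)\mb L(\mb s^{(m+k)})\big].
\]
By what was just shown, $\mb C_k$ is invertible unless $\mb s^{(k)}=\mb s^{(m+k)}=\mb 0$. If $\mb C_k$ is the first nonzero term, then $\det\mb S$ is a polynomial in $\gamma$ with lowest term $\gamma^{kn}\det\mb C_k\neq0$. There are countably many such polynomials, so some $\gamma$ on the unit circle is a root of none. \hfill$\blacksquare$

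This completes the proof of Theorem \ref{main}.

\emph{Note:} If the full-diversity rotation $\mb V$ has algebraic entries, an explicit choice is
\[
\mb Z=\frac{\mb Q_0+e\mb Q_1+e^2\mb Q_2+e^3\mb Q_3}{\sqrt{1+e^2+e^4+e^6}},\qquad \gamma=e^{j}.
\]
The Lindemann--Weierstrass theorem \cite{Bak} says that the exponentials of $\mathbb Q$-linearly independent algebraic numbers are algebraically independent. It applies to $e$ and $e^j$. The hyperplanes above have algebraic coefficients, so they miss $\mb Z$. The polynomials have coefficients algebraic over $\mathbb Q(e)$, so they do not vanish at $e^j$.

\section{Comparison with other full-rate codes for $n_r<n_t$}\label{comp}

In this section $r=n_r<n$ and $u=\min(r,n-r)\geq1$. In each column pair of the code \eqref{code}, \eqref{U}, exactly $u$ blocks are occupied by one layer, and $(r-u)/2$ blocks by two layers.

\subsection{Mutual information}

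A layer of a Perfect code places a unitary image of $n$ complex symbols on a cyclic diagonal \cite{ORBV}, \cite{ESK}. With $r$ layers kept and Gaussian inputs, $r$ antennas send independent symbols of equal power in every channel use. The punctured Perfect code therefore allows mutual information $\mathcal C_{r\times r}$.

For $r\leq m$, each column pair of our code is a stacked Alamouti scheme, whose rates are studied in \cite{SH}. The proof below applies a concavity and symmetry argument, like the one Telatar uses for input covariances \cite{Tel}, to one stream at a time.

\begin{theorem}\label{mi}
For $n_r<n$ and every $SNR>0$, the code \eqref{code}, \eqref{U} has $\mathcal I>\mathcal C_{r\times r}$.
\end{theorem}

\emph{Proof:} For $\mb B\in\mathbb C^{r\times2}$, let $F_{\mb B}:\mathbb R^4\to\mathbb C^{r\times2}$ send $(x_p)$ to $\mb B\sum_px_p\mb Q_p$, and put $\Psi_{\mb B}=F_{\mb B}F_{\mb B}^T$. Take the coordinates of the Alamouti blocks as symbols, which is an orthogonal change of variables. Then $\mb H_{eq}$ splits into $m$ identically distributed blocks, one for each column pair, and
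\begin{equation}\label{I}
\mathcal I=\frac14\,\mathbb E\log\det\Big(\mb I+\rho\sum_{\ell=0}^{r-1}\Psi_{\mb B_\ell}\Big),\qquad\rho=\frac{SNR}{2r},
\end{equation}
where $\mb B_\ell$ is the first column pair of $\mb H\mb U_\ell$. The matrices $\mb B_0,\dots,\mb B_{m-1}$ are independent standard Gaussian, and $\mb B_{m+k}=j\mb B_k\mb Z$.

The operator $\Psi_{[\mb a,\mb 0]}$ is left multiplication by $\mb a\mb a^H$. The operator $\Psi_{\mb B}+\Psi_{j\mb B\mb Z}$ is left multiplication by $2\mb B\mb B^H$, because the $\mb Q_p$ and $j\mb Z\mb Q_p$ form an orthogonal basis of $\mathbb C^{2\times2}$ with squared norm 2. For $\mb B=[\mb a,\mb b]$, it follows that
\[
\Psi_{\mb B}+\Psi_{j\mb B\mb Z}=\Psi_{\sqrt2[\mb a,\mb 0]}+\Psi_{\sqrt2[\mb b,\mb 0]} .
\]
Let $f(v)$ be the right side of \eqref{I} for $r$ independent matrices, of which $v$ are distributed as $[\mb a,\mb b]$ and the rest as $\sqrt2[\mb a,\mb 0]$, with $\mb a,\mb b$ independent standard Gaussian vectors. Then $\mathcal I=f(u)$ and $\mathcal C_{r\times r}=f(0)$. It remains to prove $f(v+1)>f(v)$ for $0\leq v<r$.

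Condition on the $r-1$ matrices common to $f(v)$ and $f(v+1)$, and let $\Omega=\mb I+\rho\sum\Psi_{\mb B_\ell}$, summed over these. Right multiplication by an Alamouti matrix of modulus 1 is orthogonal both on $\mathbb R^4$ and on $\mathbb C^{r\times2}$, and $F_{\mb B}$ intertwines the two actions. So it commutes with every $\Psi_{\mb B}$, and hence with $\Omega^{-1/2}$. Thus $\|\Omega^{-1/2}(\mb B\mb X)\|=|\mb X|\,\|\Omega^{-1/2}\mb B\|$ for Alamouti $\mb X$, that is, $F_{\mb B}^T\Omega^{-1}F_{\mb B}=\|\Omega^{-1/2}\mb B\|^2\mb I_4$. Consequently
\[
\tfrac14\log\det(\Omega+\rho\Psi_{\mb B})=\tfrac14\log\det\Omega+\log\big(1+\rho\|\Omega^{-1/2}\mb B\|^2\big).
\]
If the real Gaussian vector $\Omega^{-1/2}\mb B$ has covariance $\Sigma$, the last term has mean
\[
\phi(\Sigma)=\mathbb E\log(1+\rho\,\xi^T\Sigma\xi),
\]
with $\xi$ a standard real Gaussian vector. The function $\phi$ is strictly concave, because the logarithm is and distinct quadratic forms differ almost everywhere.

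Let $\Sigma_1$ and $\Sigma_2$ be the covariances for $\mb B=\sqrt2[\mb a,\mb 0]$ and $\mb B=\sqrt2[\mb 0,\mb a]$. They are distinct, since their ranges differ. As $[\mb 0,\mb a]=[\mb a,\mb 0]\mb Q_2$, we have $\phi(\Sigma_1)=\phi(\Sigma_2)$. For $\mb B=[\mb a,\mb b]$ the covariance is $(\Sigma_1+\Sigma_2)/2$, where $\phi$ is strictly larger. Averaging over $\Omega$ gives $f(v+1)>f(v)$. \hfill$\blacksquare$

\subsection{Self-interference}

Scale the weight matrices to be orthonormal, and define the \emph{total self-interference} as $J=\sum_{i,k=1}^K\|\mb S_{ik}\|^2$. The $(i,k)$ entry of $\mb H_{eq}^T\mb H_{eq}$ is $\frac12\tr(\mb S_{ik}\mb H^H\mb H)$, so $\mathbb E\|\mb H_{eq}^T\mb H_{eq}\|^2=rJ/4+r^2K$. Minimizing $J$ therefore maximizes the coefficient of $SNR^2$ in $\mathcal I$, which is the design goal of \cite{TK} and \cite{SR}.

\begin{theorem}\label{si}
Any $K=2nr$ orthonormal matrices in $\mathbb C^{n\times n}$ have $J\geq8nr^2-4nu$. The code \eqref{code}, \eqref{U} attains this bound.
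\end{theorem}

\emph{Proof:} Put $\mb D=\sum_i\mb A_i^H\mb A_i$ and $\mb\Phi=\sum_i\mb A_i\otimes\mb A_i$. Both depend only on the real span of the $\mb A_i$. Let $\mb\Pi$ exchange the two tensor factors, so that $\tr(\mb A^2)=\tr(\mb\Pi(\mb A\otimes\mb A))$. Expanding $J$ and using $\tr\mb D=K$, we get
\[
J=2\|\mb D\|^2+2\tr(\mb\Pi\mb\Phi\mb\Phi^H)\geq 2K^2/n-2\|\mb\Phi\|^2 .
\]
Since $\mathrm{Re}(z^2)\leq(\mathrm{Re}\,z)^2$, we have $\|\mb\Phi\|^2=\sum_{i,k}(\tr\mb A_i\mb A_k^H)^2\leq K$. A span closed under multiplication by $j$ has $\mb\Phi=\mb O$, because replacing each $\mb A_i$ by $j\mb A_i$ negates $\mb\Phi$. This applies to $\mathbb C^{n\times n}$, so the orthogonal complement of the span yields $-\mb\Phi$, and $\|\mb\Phi\|^2\leq2n^2-K$ as well. Thus $\|\mb\Phi\|^2\leq2nu$, which proves the bound.

For our code, use the orthonormal basis whose members have a single nonzero block, equal to $\gamma^k\mb Q_p/\sqrt2$ or $j\gamma^k\mb Q_p/\sqrt2$. Each column pair carries $4r$ of them, so $\mb D=2r\mb I_n$. Blocks occupied by two layers cancel in $\mb\Phi$. Among the remaining basis matrices, $\tr((\mb A_i\mb A_k^H)^2)$ vanishes unless both lie in the same block. Each of these $mu$ blocks contributes $\frac14\sum_{p,q}\tr((\mb Q_p\mb Q_q^H)^2)=\frac14(8-24)=-4$. Hence $\tr(\mb\Pi\mb\Phi\mb\Phi^H)=-2nu$ and $J=8nr^2-4nu$. \hfill$\blacksquare$

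The codes of \cite{SR} also have orthogonal weight matrices of equal norm, so none of them has smaller total self-interference.

\section{Discussion}\label{disc}

The decoding and losslessness properties of the generalized Silver codes follow from identity \eqref{key}, the closure of $\mathcal L$ under products and adjoints, and the orthogonality of the Kronecker factors in \eqref{U}. None of these requires $n_t$ to be a power of two. The codewords need not coincide with those of \cite{SR}, and we make no claim about the error rates simulated there. For more than one layer, part 4 of Theorem \ref{main} gives nonzero determinants but no lower bound uniform in $M$. The problem posed in \cite{SR} of obtaining a non-vanishing determinant at this complexity is not settled here.

\end{document}
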